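\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\reg}{\mathrm{reg}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title[An algebraic polar action with self-intersecting sections]{An algebraic polar action\texorpdfstring{\\}{} with self-intersecting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wiesendorf's theorem that $\SO(3)$ acts polarly
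on a closed simply connected $6$-manifold with a compact section that has
double points. Our manifold is cut out of $S^3\times\R^3\times S^2$ by two
quadratic equations, and its metric is induced by a polynomial embedding
in $\R^{13}$. In quaternionic notation the section is the map
$(\zeta,t,y)\mapsto(\zeta^4,t\zeta j,y)$, so its double points can be read
off from the formula. No gluing is involved, and the example is real
analytic.
\end{abstract}

\maketitle

\section{Introduction}

Let a compact Lie group act by isometries on a complete Riemannian
manifold $M$. A \emph{section} is an isometric immersion
$\iota\colon\Sigma\to M$, with $\Sigma$ complete and connected, whose image
meets all orbits and is perpendicular to them at every point. The action
is \emph{polar} if a section exists. As in \cite{GZ12}, one also requires
that $\iota$ have no subcover section, that is, that it not factor through
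a nontrivial covering of another section.

Grove and Ziller \cite[after Definition~1.1]{GZ12} raised the question
whether $\iota$ is then injective, in particular for simply connected $M$;
see also \cite{GK16,Gor22}. It is injective in cohomogeneity one
\cite[Theorem~6.1]{AA93} and for asystatic actions \cite{GK16}, while the
analogous statement for singular Riemannian foliations is false
\cite{Wie15}. Wiesendorf recently settled the question for group actions
by proving the following result \cite[Theorem~1]{Wie26}.

\begin{theorem}[Wiesendorf]\label{thm:main}
The group $\SO(3)$ acts effectively and polarly, with cohomogeneity three,
on a closed simply connected Riemannian $6$-manifold $M$ in such a way
that the following hold for a compact connected section
$\iota\colon\Sigma^3\to M$.
\begin{enumerate}
\item All isotropy groups are connected, and the principal one is trivial.
\item The restriction of $\iota$ to the preimage of the principal stratum
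$M_{\reg}$ is injective.
\item There are points of $M$ with exactly two preimages, and at each of
them the two tangent images of $\iota$ differ.
\end{enumerate}
Thus $\iota$ is not injective, although it has no nontrivial subcover
section.
\end{theorem}

The proof in \cite{Wie26} carries out the reconstruction procedure of
\cite{GZ12} for a chamber $C$ with three walls. One forms $M$ as a
topological quotient of $\SO(3)\times C$, constructs a smooth structure
from collars and disk bundles, interpolates a metric and shows that it
extends over the singular orbits, and finally glues $\Sigma$ from eight
copies of $C$. We replace all of these steps by formulas. The manifold $M$
is a regular level set, its metric is induced from Euclidean space, and
$\iota$ is a polynomial map. The argument uses only the regular value
theorem, general position and a computation of cross products.

Two ideas are taken from earlier work. The cause of the double points, a
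quarter-turn that preserves the section and fixes some of its image
points, was found by Wiesendorf, and our action has the same chamber and
wall isotropy groups as his (Remark~\ref{rem:compare}). The metric is
modeled on the diagonal action of $\SO(3)$ on $S^2(1)\times S^2(R)$. Along
a normal geodesic of that action the two factors rotate in opposite senses,
with angular speeds in the ratio $R^2:1$. Gorodski
\cite[Section~1.4]{Gor22} notes that this gives non-embedded sections when
$R^2$ is irrational. We take $R^2=3$ and let both radii shrink to zero
together, while a quaternion keeps track of the relative position of the
two vectors.

\section{The manifold and its metric}

\subsection{Two equations}
Write the quaternions as $\HH=\R\oplus\R^3$, where $\R^3$ is spanned by
$i,j,k$. Then $\C$ is spanned by $1,i$, and $\C j$ by $j,k$. The group
$G=\SO(3)$ fixes $\R$ and rotates $\R^3$, and this is an action by
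orthogonal algebra automorphisms of $\HH$. Let $S^3\subset\HH$ and
$S^1\subset\C$ be the unit spheres. Let $S^2$ be an auxiliary unit sphere
on which $G$ acts \emph{trivially}, with height function
$h\colon S^2\to[-1,1]$ and poles $y_\pm=h^{-1}(\pm1)$. Put
\[
 f\colon S^3\times S^2\longrightarrow\R,\qquad f(q,y)=2(\Re q)^2+h(y).
\]
The first summand has critical values $0,2$ and the second has critical
values $\pm1$, so $0$ is a regular value of $f$. We define
\begin{equation}\label{eq:M}
 M=\bigl\{(q,x,y)\in S^3\times\R^3\times S^2\bigm|
 \langle q,x\rangle=0,\ \ |x|^2=f(q,y)\bigr\}.
\end{equation}
This set is compact and $G$-invariant. If $\Im q=0$, then $f(q,y)\geq1$.
Hence, at every point of $M$,
\begin{equation}\label{eq:pair}
 \text{the vectors $\Im q$ and $x$ are orthogonal and not both zero.}
\end{equation}

The functions $\phi=\langle q,x\rangle$ and $\psi=|x|^2-f$ have independent
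differentials along $M$. Indeed, where $x\neq0$, the map $(d\phi,d\psi)$
sends the tangent vectors $(x,0,0)$ and $(0,x,0)$ to $(|x|^2,0)$ and
$(0,2|x|^2)$. Where $x=0$ we have $f=0$, so the forms
$d\phi=\langle\Im q,dx\rangle$ and $d\psi=-df$ are both nonzero, and they
involve different variables. Thus $M$ is a closed $6$-manifold.

\subsection{Isotropy groups and simple connectivity}
The isotropy group at $(q,x,y)$ consists of the rotations fixing $\Im q$
and $x$. By \eqref{eq:pair}, it is trivial if both vectors are nonzero, as
at $(i,j,y_+)$, and it is a circle otherwise. So the action is effective,
has cohomogeneity three and satisfies~(1), and
\[
 M_{\reg}=\{(q,x,y)\in M\mid \Im q\neq0,\ x\neq0\}.
\]

By general position, a manifold is simply connected (and in particular
connected) if the complement of a closed submanifold of codimension two
is. We apply this twice. The subset $\{x=0\}\cong f^{-1}(0)$ of $M$ is a
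closed submanifold of dimension four. Setting $u=x/|x|$ identifies its
complement with the open set
\[
 U=\{(q,u,y)\in P\times S^2\mid f(q,y)>0\},
\]
where $P$ is the space of pairs of unit vectors $q\in\HH$, $u\in\R^3$ with
$q\perp u$. Now remove from $U$ the codimension-two submanifold
$\{y=y_-\}$. Sliding $y$ along the meridians to $y_+$ increases $f$, so
what remains deformation retracts onto $P\times\{y_+\}$. The projection
$(q,u)\mapsto u$ makes $P$ a bundle of $2$-spheres over a $2$-sphere.
Therefore $P$, $U$ and $M$ are simply connected.

\subsection{The metric}
On $M$ the quaternion $z=\bar qx$ lies in $\R^3$, because
$\Re(\bar qx)=\langle q,x\rangle=0$. We give $M$ the metric
\begin{equation}\label{eq:metric}
 g=|dq|^2+3|dx|^2+|dz|^2+|dy|^2
\end{equation}
induced by the embedding $(q,x,y)\mapsto(q,\sqrt3\,x,z,y)\in\R^{13}$.
Since $G$ acts by automorphisms of $\HH$, this embedding is equivariant
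and $g$ is $G$-invariant.

The Killing fields of the action are
$X_a=(a\times\Im q,\,a\times x,\,0)$ with $a\in\R^3$, and
$dz(X_a)=a\times z$ by equivariance. For any curve $c=(q,x,y)$ in $M$ we
therefore have
\begin{equation}\label{eq:momentum}
 g(X_a,\dot c)=\bigl\langle a,\
 \Im q\times\Im\dot q+3\,x\times\dot x+z\times\dot z\bigr\rangle.
\end{equation}

\section{The section and its double points}

Consider the compact set
\[
 \widetilde\Sigma=\bigl\{(\zeta,t,y)\in S^1\times\R\times S^2\bigm|
 t^2=f(\zeta^4,y)\bigr\}.
\]
For $\zeta=e^{i\theta}$ we have $f(\zeta^4,y)=2\cos^24\theta+h(y)$, and as
before $0$ is a regular value of this function. Hence $\widetilde\Sigma$
is a closed $3$-manifold. So is its quotient $\Sigma$ by the free
involution $(\zeta,t,y)\mapsto(-\zeta,-t,y)$. Sliding $y$ to $y_+$, and
adjusting $|t|$ accordingly, joins any point of $\widetilde\Sigma$ to one
of the two circles $y=y_+$, $t=\pm\sqrt{f(\zeta^4,y_+)}$. The involution
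exchanges these circles, so $\Sigma$ is connected. Define
\begin{equation}\label{eq:iota}
 \iota\colon\Sigma\longrightarrow M,\qquad
 \iota[\zeta,t,y]=(\zeta^4,\,t\zeta j,\,y).
\end{equation}
The values lie in $M$ because $\C\perp\C j$. The map is an immersion,
since $d(\zeta^4)=0$ forces $d\zeta=0$, and then $d(t\zeta j)=0$ forces
$dt=0$. We equip $\Sigma$ with the induced metric, which is complete by
compactness.

Every orbit meets $\iota(\Sigma)$. By \eqref{eq:pair}, a rotation moves a
given point $(q,x,y)$ to one with $q\in\C$ and $x\in\C j$. Write
$q=\zeta^4$ with $\zeta\in S^1$. A further rotation about the $i$-axis
fixes $q$ and takes $x$ to $|x|\zeta j$, and the resulting point is
$\iota[\zeta,|x|,y]$.

To prove orthogonality, follow a curve $[e^{i\theta},t,y]$ in $\Sigma$.
Along its image,
\[
 \Im q=(\sin4\theta)\,i,\qquad x=te^{i\theta}j,\qquad z=te^{-3i\theta}j.
\]
The first vector stays on a fixed line, so $\Im q\times\Im\dot q=0$. A
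curve of the form $v=te^{in\theta}j=t(j\cos n\theta+k\sin n\theta)$
satisfies $v\times\dot v=nt^2\dot\theta\,i$. Consequently
\begin{equation}\label{eq:cancel}
 3\,x\times\dot x+z\times\dot z=3t^2\dot\theta\,i-3t^2\dot\theta\,i=0.
\end{equation}
By \eqref{eq:momentum}, $\iota$ is everywhere perpendicular to the orbits.
Thus it is a section, and the action is polar.

It remains to find the fibers. By \eqref{eq:iota}, two points
$(\zeta,t,y)$ and $(\zeta',t',y')$ of $\widetilde\Sigma$ have the same
image exactly when $y'=y$ and
\[
 \zeta'=\omega\zeta,\qquad t'\omega=t
 \qquad\text{for some }\omega\in\{\pm1,\pm i\}.
\]
If $t\neq0$, then $\omega$ is real, and the two points agree in $\Sigma$.
Since $x\neq0$ on $M_{\reg}$, this proves~(2). It also shows that $\iota$
does not factor through a nontrivial covering.

If $t=0$, all four values of $\omega$ occur, and the fiber consists of
exactly two points,
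\[
 [\zeta,0,y]\qquad\text{and}\qquad[i\zeta,0,y].
\]
This case does arise, for instance when $\zeta^4=i$ and $h(y)=0$. At
$(\zeta,0,y)$ the vector $\partial_t$ is tangent to $\widetilde\Sigma$,
and the $x$-component of $d\iota$ is $\zeta j\,dt$. Projection to the
$x$-coordinate therefore maps the two tangent images onto the distinct
lines $\R\,\zeta j$ and $\R\,i\zeta j$. This establishes~(3) and completes
the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}\label{rem:compare}
The part of $\Sigma$ with $0\leq\theta\leq\pi/4$ and $t\geq0$ is a
chamber. Along its walls $\theta=0$, $\theta=\pi/4$ and $t=0$, the isotropy
groups are the circles of rotations about $j$, $j+k$ and $i$. With
$(e_1,e_2,e_3)=(j,k,i)$, these are the three circles chosen in
\cite{Wie26}. The double points are the points $(q,0,y)$ with $q\in S^1$
and $f(q,y)=0$. As in \cite{Wie26}, they form two disjoint $2$-spheres,
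distinguished here by the sign of $\Im q$.
\end{remark}

\begin{remark}
Let $m\geq1$ be an integer. Replace the coefficient $3$ in
\eqref{eq:metric} by $2m-1$, and replace $\zeta^4$ by $\zeta^{2m}$ in the
definitions of $\widetilde\Sigma$ and $\iota$. Then $z=t\zeta^{1-2m}j$, so
the cancellation \eqref{eq:cancel} persists, and $\omega$ now ranges over
the $2m$-th roots of unity. The same proof gives a compact section that is
injective where $t\neq0$ and has exactly $m$ branches, with pairwise
distinct tangent spaces, where $t=0$. The $G$-manifold \eqref{eq:M} does
not depend on $m$. It thus carries a real analytic polar metric with
embedded sections, for $m=1$, as well as real analytic polar metrics whose
sections have self-intersections of any prescribed multiplicity $m\geq2$.
\end{remark}

\end{document}
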